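\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Light reflection has hyperbolic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L70, 78A05; 35J96, 37K55}
\keywords{Reflector problem, hyperbolic Monge-Amp\`ere equation, small divisors}

\begin{abstract}
We give an existence theory for the hyperbolic Monge-Amp\`ere equation with the transport boundary condition. For any two smooth uniformly convex planar domains and any smooth positive densities, a globally smooth solution exists after most strong compressions of the target. As a consequence, the near field reflector problem with a distant planar target has smooth hyperbolic solutions. We also find an open set of densities on the disc for which there is no solution.
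\end{abstract}

\maketitle

\section{Introduction}

The design of a mirror from the light it should produce leads to a Monge-Amp\`ere type equation in which only the absolute value of a determinant is prescribed, see \cite{KW} and \cite[(1.12)]{Liu}. For mirrors in $\R^3$ there are thus two problems. If the determinant is positive the equation is elliptic, and much is known. Wang \cite{W04} identified the far field case with optimal transportation, and Liu \cite{Liu} gave a nonlinear optimization formulation of the near field case. For existence and regularity we refer to \cite{GK,JT,KW,KO}. If the determinant is negative the equation is hyperbolic. This case goes back to the early work on antennas \cite{BW,WN}, but it has no supporting quadrics, no maximum principle and no known extremal property. The available theory concerns the Cauchy problem, which cannot prescribe the illuminated region. The boundary value problem has been treated numerically \cite{BAT}, and existence for it is recorded as open in \cite{CAT}. Here we prove existence and nonexistence theorems for this problem.

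Place a source at the origin $O$, radiating through $\Omega\subset\mathbb{S}^2$ with density $f$. Let $g$ be the desired density on a planar target $\Omega^*\subset\R^3$, where
\begin{equation}\label{e101}
\int_\Omega f=\int_{\Omega^*}g.
\end{equation}
A smooth mirror $\{X\rho(X):X\in\overline\Omega\}$ solves the reflector problem if its reflection mapping $T_\rho$ is a diffeomorphism of $\overline\Omega$ onto $\overline{\Omega^*}$ carrying $f$ to $g$. By Fermat's principle, $X$ is a critical point of the optical length
\[X'\mapsto\rho(X')+|T_\rho(X)-X'\rho(X')|.\]
The solution is \emph{hyperbolic} if this critical point is always a nondegenerate saddle. Such a mirror crosses its tangent ellipsoids. Our first result is the following.

\begin{theorem}\label{t101}
Suppose that $\overline\Omega\subset\{X_3>0\}$, and that the image of $\Omega$ under the stereographic projection $w=(X_2,X_3)/(1-X_1)$ is smooth and uniformly convex, as it is for a spherical cap. Let $\Omega^*$ be a smooth uniformly convex domain in a horizontal plane. Let $f,g$ be smooth and positive up to the boundary and satisfy \eqref{e101}, and fix $X_0\in\Omega$.

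Translate $(\Omega^*,g)$ by $(L,0,0)$. For every sufficiently large $L$, the reflector problem has hyperbolic solutions $\rho\in C^\infty(\overline\Omega)$. Their values $\rho(X_0)$ fill a set of positive Lebesgue measure.
\end{theorem}

The model behind Theorem \ref{t101} is the second boundary value problem
\begin{equation}\label{e102}
\det D^2u=-\frac{f}{g(Du)}\quad\text{in }\Omega,\qquad Du(\Omega)=\Omega^*,
\end{equation}
where now $\Omega,\Omega^*\subset\R^2$. It describes a saddle shaped mirror sending a parallel beam to the far field, and it is the problem posed in \cite{BAT,CAT}. Call a bounded smooth domain \emph{simple} if $x_1$ has exactly two critical points on its boundary, both nondegenerate. Uniformly convex domains are simple. For $e>0$ define the compressed target
\[\Omega^*_e=\{(y_1,ey_2):y\in\Omega^*\},\qquad g_e(p)=e^{-1}g(p_1,p_2/e).\]
We say that $e$ is \emph{solvable} if \eqref{e102}, with target $(\Omega_e^*,g_e)$, has a solution $u\in C^\infty(\overline\Omega)$ such that $Du$ is a diffeomorphism of the closed domains.

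\begin{theorem}\label{t102}
Let $\Omega,\Omega^*$ be simple, and let $f\in C^\infty(\overline\Omega)$, $g\in C^\infty(\overline{\Omega^*})$ be positive and satisfy \eqref{e101}.
\begin{itemize}
\item[(i)] For every $\nu>0$, all $e\in(0,\eps)$ outside a set of measure $O(\eps^\nu)$ are solvable, as $\eps\to0$.
\item[(ii)] Let $I\subset(0,\infty)$ be a compact interval and $\vartheta>0$. If $\Omega,\Omega^*$ are close enough to the unit disc and $f,g$ are close enough to $1$ in $C^\infty$, then all $e\in I$ outside a set of measure $\vartheta$ are solvable.
\end{itemize}
\end{theorem}

The elliptic counterpart of \eqref{e102} has a smooth solution for all smooth positive densities on uniformly convex domains \cite{Caf,U}. No such statement holds here, so a restriction on the data is necessary. Let $D$ be the open unit disc.

\begin{theorem}\label{t103}
There is $r_0\in(0,1)$ with the following property. Let $\Omega=\Omega^*=D$, and let $f,g\in C(\overline D)$ be positive and satisfy \eqref{e101}. If
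\[\int_{r_0<|x|<1}f<\tfrac1{12}\inf g,\]
then \eqref{e102} has no solution $u\in C^2(D)$.
\end{theorem}

For instance, no saddle mirror turns a narrow Gaussian beam on $D$ into a uniform disc.

The difficulty in Theorems \ref{t101} and \ref{t102} is one of small divisors. The linearization of \eqref{e102} is equivalent to a wave equation with Dirichlet data on a closed curve. As John \cite{J} discovered, such a problem is governed by the circle mapping obtained by following the two families of characteristics, see also \cite{DWZ}. In our case the characteristics depend on the solution, and they touch the boundary at four points. We take characteristic coordinates as independent variables, following Lewy \cite{Le}, and treat the rotation number as an unknown. A cosine substitution then unfolds the domain into a periodic strip, on which the four tangencies disappear.

The iteration starts from Knothe's triangular rearrangement. Its role as a limit of solutions of the elliptic problem is known from \cite{Bo,CGS}. We also borrow approximate inverses from Zehnder \cite{Z}, the reduction to constant coefficients modulo lower order terms from Plotnikov and Toland \cite{PT}, and the use of monotone eigenvalues along a high order approximate solution from Malchiodi and Montenegro \cite{MM}.

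In Section 2 we state a general existence theorem and rewrite the problem on the strip. Section 3 treats the linearized equation. Theorems \ref{t101} and \ref{t102} are proved in Section 4, and Theorem \ref{t103} in Section 5.

\section{Formulation in characteristic coordinates}

\subsection{Prescribed Jacobian problem}
Let $\Omega,\Omega^*,f,g$ be as in Theorem \ref{t102}. Extend $f,g$ to smooth positive functions on $\R^2$, and let $\psi,\psi^*$ be defining functions of $\Omega,\Omega^*$. Given $P=P(e,x,y,z)\in\R^2$, we look for $u\in C^\infty(\overline\Omega)$ and a diffeomorphism $T:\overline\Omega\to\overline{\Omega^*}$ with
\begin{equation}\label{e201}
Du=P(e,x,T,u),\qquad g(T)\det DT=f.
\end{equation}
The mapping $P$ will be close to
\begin{equation}\label{e202}
P^0=\big(Q_1(e,y),-eQ_2(e,y)\big),\qquad Q(0,y)=y,
\end{equation}
where $Q$ is fixed and smooth near $\{0\}\times\overline{\Omega^*}$. The variables $(x,y,z)$ range over a set $\mathcal V$, the product of a small compact neighbourhood of $\overline\Omega\times\overline{\Omega^*}$ and a large compact interval.

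\begin{theorem}\label{t201}
There is an integer $m_0$ with the following property. Let $\nu>0$, let $\eps>0$ be sufficiently small, and put $I=[\eps,\eps+\eps^2]$. There exist $\eta,C_\eps>0$ such that, if $P$ is smooth and
\[\|P-P^0\|_{C^{m_0}(I\times\mathcal V)}\le\eta,\]
then \eqref{e201} has a smooth solution $(u_e,T_e)$ for all $e$ in a compact set $E\subset I$ with $|I\setminus E|\le\eps^\nu$. Moreover
\[\det D^2u_e\le-C_\eps^{-1},\qquad\|u_e\|_{C^2}+\|T_e^{\pm1}\|_{C^1}\le C_\eps,\]
and $e\mapsto(u_e,T_e)$ is $C_\eps$-Lipschitz on $E$ in the uniform norm.
\end{theorem}

We shall regard $x$, $y=T(x)$ and $z=u(x)$ as functions of two new variables. In any such variables put
\begin{equation}\label{e203}
M_{ij}=(P_y\,\p_iy)\cdot\p_jx,\qquad J=g(y)\det Dy,\qquad J_0=f(x)\det Dx.
\end{equation}
The null directions of the bilinear form $M$ are the characteristics.

\subsection{Approximate solution}
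A mapping or vector field on $\overline D$ is \emph{triangular} if its first component depends only on the first coordinate $\xi_1$. Triangular diffeomorphisms are taken with positive diagonal derivatives. We often use Whitney's theorem \cite{Wh} that a smooth even $2\pi$-periodic function is a smooth function of $\cos\theta$. It shows that every smooth function on $\p D$ has the form $A(\xi_1)+\xi_2B(\xi_1)$.

\begin{lemma}\label{l201}
Let $R,J\in C^\infty(\overline D)$ with $J>0$, and let $h\in C^\infty(\p D)$. Each of the equations
\[\mathrm{(a)}\ \ \dv(JW)=R+cJ,\qquad\qquad\mathrm{(b)}\ \ \p_2W_2-\p_1W_1=R+c\]
is solved by a constant $c$ and a smooth triangular field $W$ with $W\cdot\xi=h$ on $\p D$.
\end{lemma}

\begin{proof}
The mean of $R$ over a vertical chord,
\[[R](\cos\theta)=\frac12\int_{-1}^1R(\cos\theta,\tau\sin\theta)\,d\tau,\]
is smooth on $[-1,1]$. If $[R]=0$, then $\int_0^{\xi_2}R\,d\xi_2$ is even in $\theta$ on $\p D$, so it agrees there with a smooth function of $\xi_1$. Thus
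\begin{equation}\label{e204}
[R]=0\ \Longrightarrow\ R=\p_2v\ \text{ with }v\in C^\infty(\overline D),\ v|_{\p D}=0.
\end{equation}

Write $h=A+\xi_2B$ and $A=\xi_1l+(1-\xi_1^2)\tilde A$, with $l$ affine in $\xi_1$. Subtracting the field $(l,B+\xi_2\tilde A)$ reduces both problems to $h=0$. The fields $W^q=q(\xi_1)(1-\xi_1^2,-\xi_1\xi_2)$ are tangent to $\p D$. By \eqref{e204} it suffices to find $q$ such that $W^q$ solves the equation in the mean on each chord.

For (a), choose $c$ with $\int_D(R+cJ)=0$. The condition on $q$ is
\[\sin^3\theta\,(q[J])(\cos\theta)=\int_\theta^\pi\sin^2\tau\,[R+cJ](\cos\tau)\,d\tau.\]
The right side is odd and periodic, and vanishes to third order at $0$ and $\pi$. So $q$ is smooth. For (b) the condition is
\[\frac{d}{d\theta}\big(q(\cos\theta)\sin\theta\big)=[R](\cos\theta)+c,\]
and we choose $c$ so that the right side has mean zero.
\end{proof}

\begin{lemma}\label{l202}
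Let $P=P^0$. There are smooth functions $x^0,y^0,z^0$ of $(e,\xi)$ near $\{0\}\times\overline D$, and smooth $b(e)>0$, $\mu^0(e)$, with the following properties. At $e=0$, $x^0$ and $y^0$ are triangular diffeomorphisms of $\overline D$ onto $\overline\Omega$ and $\overline{\Omega^*}$. The quantities
\[dz^0-P^0\cdot dx^0,\quad J-(1+\mu^0)J_0,\quad M_{12},\quad M_{21},\quad M_{22}+ebM_{11}\]
on $\overline D$, and $\psi(x^0),\psi^*(y^0)$ on $\p D$, vanish to infinite order at $e=0$.
\end{lemma}

\begin{proof}
Using $Q(e,y)$ in place of $y$, we may assume $Q=y$, with $g$ and $\psi^*$ depending smoothly on $e$. Then $M_{ij}=\p_iy_1\p_jx_1-e\,\p_iy_2\p_jx_2$.

We first construct the terms of order zero. Normalize the range of $x_1$ on $\overline\Omega$ to be $[-1,1]$. By the Morse lemma, $\p\Omega$ has a regular parameterization $(\cos\theta,A(\cos\theta)+B(\cos\theta)\sin\theta)$ with $B>0$ on $[-1,1]$. So $(\xi_1,A+\xi_2B)$ is a triangular diffeomorphism of $\overline D$ onto $\overline\Omega$. The same holds for $\Omega^*$. The resulting densities $J_0,J$ on $D$ have equal mass. Apply Lemma \ref{l201}(a), with $h=0$ and $R=J_0-J$, to the weights $(1-\tau)J_0+\tau J$. Then $c=0$, and the fields depend smoothly on $\tau$. As in Moser's argument \cite{Mo}, their flow carries $J_0$ to $J$. Hence there are triangular diffeomorphisms $x,y$ with $J=J_0$.

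Put $H=\big(\p_2x_2\,\p_2y_2/(\p_1x_1\,\p_1y_1)\big)^{1/2}$. Define $\Theta$ and $b>0$ by
\[\Theta'(\theta)=\sqrt b/[H](\cos\theta),\qquad\Theta(0)=0,\quad\Theta(\pi)=\pi,\]
and put $\chi_1(\cos\theta)=\cos\Theta$. The chord mean of $H\chi_1'/\sqrt b$ is $\sin\Theta/\sin\theta$. By \eqref{e204} there is a smooth $\chi_2$ with $\p_2\chi_2=H\chi_1'/\sqrt b$ in $D$ and $\chi_2=\sin\Theta$ on $\p D$. Composing $x$ and $y$ with $\chi^{-1}$, we achieve $H^2\equiv b$. Call these mappings $\bar x,\bar y$.

Now let $x,y,b,\mu$ be polynomials in $e$ with these leading terms and $\mu(0)=0$. Since $\p_2x_1,\p_2y_1=O(e)$, the function $G=(M_{22}+ebM_{11})/e$ is smooth. Suppose that
\[M_{12},\quad M_{21},\quad G,\quad J-(1+\mu)J_0,\quad\psi(x)|_{\p D},\quad\psi^*(y)|_{\p D}\]
are $O(e^N)$. This is true for $N=1$. Adding $e^N(v,0)$ to $x$ and $e^N(v^*,0)$ to $y$ changes the $e^N$ coefficients of $M_{12}$ and $M_{21}$ by $\p_1\bar y_1\p_2v$ and $\p_1\bar x_1\p_2v^*$. So we can make these two quantities $O(e^{N+1})$, while the other four remain $O(e^N)$.

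Next add $e^ND\bar x\,Z$, $e^ND\bar y\,(Z+V)$, $e^Nb_N$, $e^N\mu_N$ to $x,y,b,\mu$, with $Z,V$ triangular. Then $M_{12},M_{21}$ remain $O(e^{N+1})$. The $e^N$ coefficient of $J-(1+\mu)J_0$ changes by $\dv(JV)-\mu_NJ$. That of $G$ changes by
\[\p_1\bar x_1\,\p_1\bar y_1\big(b_N-2b(0)(\p_2Z_2-\p_1Z_1)\big)\]
plus a term depending only on $V$. Those of $\psi(x)$ and $\psi^*(y)$ change by nonvanishing multiples of $Z\cdot\xi$ and $(Z+V)\cdot\xi$. We cancel all four by finding $(V,\mu_N)$ from Lemma \ref{l201}(a), and then $(Z,b_N)$ from Lemma \ref{l201}(b).

Induction gives formal power series in $e$, and Borel's lemma gives smooth functions with these series. Finally $d(P^0\cdot dx^0)=(M_{12}-M_{21})\,d\xi_1\wedge d\xi_2$, so $z^0$ is obtained by integrating $P^0\cdot dx^0$ along radii.
\end{proof}

\subsection{Unfolding of the disc}
From now on $A\lesssim B$ means that $A\le\eps^{-C}B$ for small $\eps$, where $C$ depends only on $\nu$ and the orders of the norms involved. Constants written $C,C_0,c_0$ are independent of $\eps$. The letter $d$ denotes an absolute integer, which is increased finitely many times. Hypotheses involving $d$ refer to its final value. Only boundedly many derivatives will be estimated in this quantitative way, and this fixes $m_0$. For higher norms the same estimates hold with finite constants depending on $\eps$ and $P$. We put $\gamma=\eps^{\nu+1}$.

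Let $\alpha^0(e)=\arctan\sqrt{eb(e)}$ and $\bar\alpha=\max_I\alpha^0+\eps^{3/2}$, and introduce
\begin{equation}\label{e205}
s=\xi_1\cos\alpha^0-\xi_2\sin\alpha^0,\qquad t=\xi_1\cos\alpha^0+\xi_2\sin\alpha^0.
\end{equation}
On the strip $S=\T\times[-\bar\alpha,\bar\alpha]$, where $\T=\R/2\pi\mathbb Z$, define
\[\theta_1=\theta-\sigma,\qquad\theta_2=\theta+\sigma,\qquad(s,t)=\Pi(\theta,\sigma)=(\cos\theta_1,\cos\theta_2).\]
Equivalently,
\begin{equation}\label{e206}
\xi=\Big(\frac{\cos\sigma}{\cos\alpha^0}\cos\theta,\ -\frac{\sin\sigma}{\sin\alpha^0}\sin\theta\Big).
\end{equation}
For $0<\alpha\le\bar\alpha$ the curve $\Gamma_\alpha=\Pi(\cdot,\alpha)$ is an ellipse whose interior lies in $\Pi(S)$, and $\Gamma_{\alpha^0}$ is the circle $|\xi|=1$.

Let $\E$ be the algebra of smooth functions on $S$ which are constant on the fibres of $\Pi$. We write $\|\cdot\|_m$ for the $C^m$ norm on $S$ or on $\T$, and $|\cdot|_m$ for the norm of $H^m(\T)$. The usual interpolation inequalities and tame estimates for products and compositions hold for these norms. Even and odd will refer to $(\theta,\sigma)\mapsto(-\theta,-\sigma)$, so that elements of $\E$ are even.

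\begin{lemma}\label{l203}
Every $v\in\E$ is the restriction of a smooth function of $(s,t)$, and $\|\p_sv\|_m+\|\p_tv\|_m\lesssim\|v\|_{m+2}$. There are linear operators $\mathcal S_N$ on $\E$, $N\ge1$, such that for $m\le m'$
\[\|\mathcal S_Nv\|_{m'}\lesssim N^{m'-m}\|v\|_m,\qquad\|v-\mathcal S_Nv\|_m\lesssim N^{m-m'}\|v\|_{m'}.\]
\end{lemma}

\begin{proof}
In the torus of $(\theta_1,\theta_2)$, $S$ is the band $|\theta_2-\theta_1|\le2\bar\alpha$. By reflection, $v$ extends consistently to the union of this band and the band $|\theta_2+\theta_1|\le2\bar\alpha$. The union is a Lipschitz domain. Stein's operator \cite[Chapter VI]{St} extends $W^{m,\infty}$ functions from it for all $m$ at once, and by scaling its norms are $\lesssim1$. Average the extension so that it is even in each variable. It is then a smooth function of $(\cos\theta_1,\cos\theta_2)$, and $\p_s=-(\sin\theta_1)^{-1}\p_{\theta_1}$ loses two derivatives. The same holds for $\p_t$. Define $\mathcal S_N$ by applying to the extension a smooth Fourier cutoff at frequency $N$, even in each variable.
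\end{proof}

Consider the system
\begin{equation}\label{e207}
\p_sr_1=(Br)_1+F_1,\qquad\p_tr_2=(Br)_2+F_2,
\end{equation}
where $B\in\E^{2\times2}$ and $F\in\E^2$. It is an ordinary hyperbolic system on $S$, with $\sigma$ as time, because
\[D_1:=\p_\sigma-\p_\theta=2\sin\theta_1\,\p_s,\qquad D_2:=\p_\sigma+\p_\theta=-2\sin\theta_2\,\p_t.\]

\begin{lemma}\label{l204}
Suppose $\bar\alpha\|B\|_0\le C$. For every pair $v$ of smooth even functions on $\T$, \eqref{e207} has a unique solution $r\in\E^2$ with $r(\cdot,0)=v$. For real $m'\in[0,m]$,
\[\sup_\sigma|r(\cdot,\sigma)|_{m'}\lesssim|v|_{m'}+\|F\|_m+\|B\|_m\big(|v|_0+\|F\|_0\big).\]
\end{lemma}

\begin{proof}
Integration along characteristics and Gronwall's inequality give a unique smooth solution on $S$, and the estimate. The exponential factor is bounded, since it involves only $\bar\alpha\|B\|_0$. By uniqueness $r$ is even.

If $(\theta_1,\theta_2)$ and $(-\theta_1,\theta_2)$ both lie in $S$, they lie in a square $|\theta_1-j\pi|+|\theta_2-j\pi|\le2\bar\alpha$ with $j=0$ or $1$. Take $j=0$, the other case being the same. On this square $\tilde r=r(-\theta_1,\theta_2)$ solves the same system as $r$. Clearly $\tilde r_1=r_1$ on $\theta_1=0$, and $\tilde r_2=r_2$ on $\theta_2=0$ because $r$ is even. Uniqueness for the Goursat problem gives $\tilde r=r$. So $r\in\E^2$.
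\end{proof}

Taking $B=0$ and $v=0$ defines antiderivatives $\p_s^{-1},\p_t^{-1}$ on $\E$. We also need an elementary difference equation. Suppose that
\begin{equation}\label{e208}
|\sin2k\alpha|\ge\gamma k^{-3/2}\qquad\text{for all }k\ge1.
\end{equation}
By Fourier series, for each $h\in C^\infty(\T)$ the equation
\begin{equation}\label{e209}
v_1(\theta+\alpha)-v_2(\theta-\alpha)+c=h(\theta)
\end{equation}
has a unique solution with $v_1,v_2$ odd, and $c$ is then the mean of $h$. It also has a solution with $v_1,v_2$ even and $c=0$. In both cases $\|v\|_m\lesssim\|h\|_{m+3}$.

Our unknown is $U=(x,y,z,\alpha,\mu)\in\E^5\times\R^2$. With \eqref{e203} computed in the variables $(s,t)$, we shall solve $\Phi(U)=0$, where
\begin{equation}\label{e210}
\begin{aligned}
\Phi_1&=dz-P\cdot dx,&\Phi_2&=J-(1+\mu)J_0,\\
\Phi_3&=(M_{ss},M_{tt}),\qquad&\Phi_4&=(\psi(x),\psi^*(y))|_{\sigma=\alpha}.
\end{aligned}
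\end{equation}
Set
\[\kappa_1=M_{ts}/J,\qquad\kappa_2=M_{st}/J,\qquad\omega=(P_z\cdot\p_sx,\ P_z\cdot\p_tx).\]
Lemma \ref{l202} and \eqref{e205} define a family $U^0(e)$, $e\in I$. The estimates of Sections 3 and 4 use only the following properties of it. The upper bounds in them also hold for first derivatives in $e$.
\begin{itemize}
\item[(A1)] $\|U^0\|_m\lesssim1$ and $d\alpha^0/de\ge c_0>0$. The quantities $\alpha^0$, $\bar\alpha-\alpha^0$, $\frac\pi2-\bar\alpha$, $J$, $J_0$, and the normal derivatives of $\psi(x^0),\psi^*(y^0)$ on $\p D$, are $\gtrsim1$.
\item[(A2)] There is a smooth $a(e,\xi)>0$, independent of $\eps$, such that $\kappa=a\tan\alpha^0$ satisfies $\bar\alpha|\nabla_{s,t}\log\kappa|\le C_0$. At $U^0$, the norms $\|\cdot\|_m$ of $\Phi$, $\kappa_1-\kappa$, $\kappa_2-\kappa$ and $\omega$ are below any prescribed power of $\eps$, once $\eps$ and then $\eta$ are small.
\item[(A3)] For some constant $K$, the quadratic form
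\[q_e(\varphi)=\exp(-Ke)\int_Da\big((\p_2\varphi)^2-\tan^2\alpha^0\,(\p_1\varphi)^2\big)\,d\xi\]
satisfies $\p_eq_e(\varphi)\le-c_0\int_D|\nabla\varphi|^2$ on $I$.
\end{itemize}

Indeed, $\alpha^0\sim\sqrt{eb(0)}$ and $\bar\alpha-\alpha^0=O(\eps^{3/2})$. By \eqref{e206}, $\Pi(S)$ lies within $O(\eps)$ of $\overline D$ in the $\xi$ plane. So the errors of Lemma \ref{l202}, with their derivatives, are smaller than any power of $\eps$ on $\Pi(S)$. Up to such errors,
\[M=\frac{M_{11}}{2\cos^2\alpha^0}(ds\otimes dt+dt\otimes ds),\qquad ds\wedge dt=\sin2\alpha^0\,d\xi_1\wedge d\xi_2.\]
This gives (A1) and (A2), with $a=M_{11}/J$ computed in $\xi$. In $\exp(Ke)\p_eq_e$ the coefficients of $(\p_2\varphi)^2$ and $(\p_1\varphi)^2$ are $a_e-Ka$ and $-ab+O(e)$. So (A3) holds for a large fixed $K$.

\section{Solution of linearized equation}

In this section $e$ is fixed and $\|U-U^0\|_d\le\delta$. Here $\delta$ is a high power of $\eps$, and no implicit exponent depends on it. We may assume that the small quantities in (A2) are below $\delta$. The main part of the linearization of \eqref{e210} will be
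\begin{equation}\label{e301}
\begin{gathered}
w_s-\omega_1w+\kappa_1\varphi_s=F_1,\qquad w_t-\omega_2w-\kappa_2\varphi_t=F_2,\\
\varphi|_{\sigma=\alpha}=h,\qquad w|_{s=t=0}=0.
\end{gathered}
\end{equation}
The substitution
\[r_1=(w+\kappa_1\varphi)/\sqrt\kappa,\qquad r_2=(w-\kappa_2\varphi)/\sqrt\kappa\]
turns \eqref{e301} into \eqref{e207}, with $r_1-r_2$ prescribed on $\sigma=\alpha$. The matrix $B$ differs from
\[-\frac12\begin{pmatrix}0&\p_s\log\kappa\\ \p_t\log\kappa&0\end{pmatrix}\]
by terms of norm $\|\cdot\|_3\lesssim\delta$. In particular $\bar\alpha\|B\|_0\le C$. Put $\beta_1=2B_{12}\sin\theta_1$, $\beta_2=-2B_{21}\sin\theta_2$, and
\begin{equation}\label{e302}
c=c(U)=\frac1{2\pi}\int_\T\Big(\frac{\beta_1+\beta_2}2(\theta,\alpha)-\int_0^\alpha\beta_1\beta_2\,d\sigma\Big)d\theta.
\end{equation}
Our second nonresonance condition is
\begin{equation}\label{e303}
\Big|\sin2k\alpha+\frac ck\cos2k\alpha\Big|\ge\gamma k^{-3/2}\qquad\text{for all }k\ge k_0,
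\end{equation}
where $k_0\lesssim1$ is specified in Section 4. We abbreviate $\Lambda_m=1+\|U\|_{m+d}$.

\begin{lemma}\label{l301}
Assume \eqref{e208} and \eqref{e303}. If $r\in\E^2$ solves \eqref{e207} and $r_1-r_2=h$ on $\sigma=\alpha$, then
\begin{equation}\label{e304}
\|r\|_m\lesssim\|(F,h)\|_{m+d}+\Lambda_m\big(\|(F,h)\|_d+\|r\|_0\big).
\end{equation}
If the kernel of the operator $r\mapsto(F,h)$ has dimension at most one, then it has dimension one and the operator maps $\E^2$ onto $\E^2\times C^\infty(\T)$.
\end{lemma}

\begin{proof}
By the even case of \eqref{e209}, there are $l_1,l_2\in\E$ with $\p_sl_1=B_{11}$, $\p_tl_2=B_{22}$, and $l_1=l_2$ on $\sigma=\alpha$. Since $\|l_i\|_0\lesssim\delta$, we may assume $\|l_i\|_0\le1$. Replacing $r_i$ by $r_i\exp(-l_i)$ removes the diagonal of $B$ and does not change \eqref{e302}. Subtracting a solution given by Lemma \ref{l204} removes $F$. So we may assume
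\[D_1r_1=\beta_1r_2,\qquad D_2r_2=\beta_2r_1,\]
with $\beta_i$ odd. The solutions correspond bijectively to even pairs $v=r(\cdot,0)$. Write $h=\mathcal Bv$.

By the odd case of \eqref{e209}, there are odd $p_1,p_2\in C^\infty(S)$ with
\[D_1p_1=-\tfrac12\beta_1\beta_2,\qquad D_2p_2=\tfrac12\beta_1\beta_2,\qquad\big(p_1-p_2+\tfrac12(\beta_1+\beta_2)\big)\big|_{\sigma=\alpha}=c.\]
Averaging in $\theta$ shows that the constant is \eqref{e302}. With primes denoting $\p_\theta$, define the even functions
\begin{align*}
R_1&=r_1''+p_1r_1'+\tfrac12\beta_1r_2'+\big(\beta_1'+\tfrac12p_1\beta_1+\tfrac14D_1\beta_1\big)r_2,\\
R_2&=r_2''+p_2r_2'-\tfrac12\beta_2r_1'-\big(\beta_2'+\tfrac12p_2\beta_2-\tfrac14D_2\beta_2\big)r_1.
\end{align*}
Using $D_1r_2=\beta_2r_1-2r_2'$ and $D_2r_1=\beta_1r_2+2r_1'$, one finds that all derivatives of $r$ cancel in $D_1R_1$ and $D_2R_2$.

Let $G=R(\cdot,0)=\mathcal Nv$. Here $\mathcal N$ is an ordinary differential operator on even pairs, with principal part $\p_\theta^2$. Let $\equiv$ denote equality modulo terms $\mathcal Kv$, where $\mathcal K$ is linear and
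\[|\mathcal Kv|_{m'}\lesssim|v|_{m'}+\Lambda_m|v|_0\qquad\text{for real }m'\in[0,m].\]
Let $\mathcal J$ be the inverse of $\p_\theta$ on functions of mean zero, with $\mathcal J1=0$. By Lemma \ref{l204}, on $\sigma=\alpha$ we have
\[R_1\equiv G_1(\theta+\alpha),\qquad R_2\equiv G_2(\theta-\alpha),\qquad r_2'\equiv\mathcal JR_2.\]
Since $r_1=r_2+h$ there, we also have $R_1-R_2\equiv\mathcal Mh+cr_2'$, where $\mathcal M=\p_\theta^2+(p_1+\frac12\beta_2)\p_\theta$. Therefore
\begin{equation}\label{e305}
\mathcal{MB}=\mathcal{DN}+\mathcal K,\qquad\mathcal DG:=G_1(\cdot+\alpha)-(1+c\mathcal J)G_2(\cdot-\alpha).
\end{equation}

On pairs of multiples of $\cos k\theta$, and with the basis $\cos k(\theta-\alpha)$, $\sin k(\theta-\alpha)$ in the range, $\mathcal D$ has the matrix
\[\begin{pmatrix}\cos2k\alpha&-1\\-\sin2k\alpha&-c/k\end{pmatrix}.\]
By \eqref{e303}, $|G|_{m-2}\lesssim|\mathcal DG|_{m-1/2}+|G|_{m-3}$ for $m\ge3$. So \eqref{e305} gives
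\[|v|_m\lesssim|\mathcal Mh|_m+|v|_{m-1/2}+\Lambda_m|v|_0.\]
The middle term is absorbed by interpolation. Lemma \ref{l204}, the Sobolev inequality and the equations now yield \eqref{e304}.

For the last assertion, consider the following spaces of even pairs, with their graph norms:
\[\mathcal Y=\{G\in H^1:\mathcal DG\in H^{5/2}\},\qquad\mathcal X=\{v\in H^3:\mathcal Nv\in\mathcal Y\}.\]
The operator $\mathcal D:\mathcal Y\to H^{5/2}$ is invertible on the modes $k\ge k_0$. It acts by square matrices on the modes $1\le k<k_0$, and maps $\R^2$ to $\R$ on the mode $0$. So it is Fredholm of index $1$. The operator $\mathcal N:H^3\to H^1$ has index $0$, and its range has a complement spanned by smooth functions. So $\mathcal N:\mathcal X\to\mathcal Y$ has index $0$. Also $\mathcal K:\mathcal X\to H^{5/2}$ is compact, and $\mathcal M:H^{9/2}\to H^{5/2}$ is elliptic of index $0$. By \eqref{e305}, $\mathcal B$ maps $\mathcal X$ into $H^{9/2}$ with index $1$.

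Finally, if $\mathcal Bv$ is smooth and $v\in H^{m'}$, $m'\ge3$, then \eqref{e305} gives $\mathcal Nv\in H^{m'-3/2}$, so $v\in H^{m'+1/2}$. Thus $v$ is smooth, and the assertion follows.
\end{proof}

To remove $\|r\|_0$ from \eqref{e304} we use (A3). Let
\[L_e=\p_2(a\,\p_2)-\tan^2\alpha^0\,\p_1(a\,\p_1).\]

\begin{lemma}\label{l302}
There is a compact set $E_*\subset I$ with $|I\setminus E_*|\le C\gamma$ such that
\[\|\varphi\|_{H^1(D)}\le C\gamma^{-1}\big(N^4\|L_e\varphi\|_{L^2(D)}+N^{-1}\|\varphi\|_{C^7(\overline D)}\big)\]
for all $e\in E_*$, all integers $N\ge1$, and all $\varphi\in C^\infty(\overline D)$ vanishing on $\p D$.
\end{lemma}

\begin{proof}
Let $\mathcal P_N$ consist of the products of $1-|\xi|^2$ with polynomials of degree at most $N$, with the Dirichlet inner product. By (A3) and the minimax principle, each ordered eigenvalue of $q_e|_{\mathcal P_N}$ decreases in $e$ at a rate at least $c_0$. There are at most $(N+1)^2$ of them. Hence the set of $e$ for which one lies in $(-\gamma N^{-4},\gamma N^{-4})$ has measure at most $C\gamma N^{-2}$. Remove these sets for all $N$.

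Since $\varphi/(1-|\xi|^2)$ is bounded in $C^6$ by $C\|\varphi\|_{C^7}$, Jackson's approximation theorem gives $\varphi_N\in\mathcal P_N$ with $\|\varphi-\varphi_N\|_{H^1}\le CN^{-5}\|\varphi\|_{C^7}$. Testing against $\mathcal P_N$, we get
\[\gamma N^{-4}\|\varphi_N\|_{H^1}\le C\big(\|L_e\varphi\|_{L^2}+\|\varphi-\varphi_N\|_{H^1}\big).\qedhere\]
\end{proof}

\begin{lemma}\label{l303}
Let $\delta$ be a sufficiently high power of $\eps$. If $e\in E_*$ and \eqref{e208}, \eqref{e303} hold, then \eqref{e301} has a unique solution in $\E^2$ for all $(F,h)\in\E^2\times C^\infty(\T)$, and
\[\|(w,\varphi)\|_m\lesssim\|(F,h)\|_{m+d}+\Lambda_m\|(F,h)\|_d.\]
\end{lemma}

\begin{proof}
Let $(w,\varphi)$ be a solution, and put $\mathfrak n=\|(F,h)\|_d$, $\mathfrak w=\|(w,\varphi)\|_{14}$. The functions $w_s+\kappa\varphi_s$ and $w_t-\kappa\varphi_t$ have norm $\|\cdot\|_2\lesssim\mathfrak n+\delta\mathfrak w$. Eliminate $w$ by cross differentiation. Since $(\kappa\varphi_s)_t+(\kappa\varphi_t)_s$ is a constant multiple of $L_e\varphi$, we get $\|L_e\varphi\|_{L^2(D)}\lesssim\mathfrak n+\delta\mathfrak w$.

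As $|\alpha-\alpha^0|\le\delta$, the trace of $\varphi$ on $\p D$ obeys the same bound in $C^7$. Subtract an extension of this trace and apply Lemma \ref{l302}. This gives
\[\|\varphi\|_{H^1(D)}+\|\nabla w\|_{L^2(D)}\lesssim\mathfrak t:=N^4(\mathfrak n+\delta\mathfrak w)+N^{-1}\mathfrak w.\]
On $D$ one has $\|v\|_\infty^2\le C\|v\|_{L^2}\|v\|_{C^1}$. Since $w$ vanishes at the centre, it follows that $|\varphi|+|w|\lesssim\sqrt{\mathfrak{tw}}$ on $\overline D$. Integrating \eqref{e207} from $\sigma=\alpha^0$ gives $\|r\|_0\lesssim\mathfrak n+\sqrt{\mathfrak{tw}}$. By Lemma \ref{l301}, $\mathfrak w\lesssim\mathfrak n+\|r\|_0$. Hence
\[\mathfrak w\lesssim N^4\mathfrak n+(N^4\delta+N^{-1})\mathfrak w,\]
with an implicit constant independent of $N$ and $\delta$. Choose $N\lesssim1$ at least four times this constant, and then $\delta\le N^{-5}$. We obtain $\mathfrak w\lesssim\mathfrak n$. This proves uniqueness and, with \eqref{e304}, the estimate.

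Without the condition at $s=t=0$, the kernel therefore has dimension at most one. By Lemma \ref{l301} the problem is then solvable and the kernel is a line. By uniqueness, $w|_{s=t=0}$ does not vanish identically on this line. So that condition can be met as well.
\end{proof}

\section{Construction of solutions}

\subsection{Iteration}
We first invert the whole linearization up to a quadratic error.

\begin{lemma}\label{l401}
Under the hypotheses of Lemma \ref{l303}, write $\Phi=\Phi(U)$. Then $\|\Phi\|_m\lesssim\Lambda_m$, and there is $\dot U$ such that
\begin{align}
\|\dot U\|_m&\lesssim\|\Phi\|_{m+d}+\Lambda_m\|\Phi\|_d,\label{e401}\\
\|\Phi(U+W)\|_0&\lesssim\|\Phi\|_d^2+\|W\|_d^2+\|W-\dot U\|_d\qquad\text{if }\|W\|_d\le\delta.\label{e402}
\end{align}
Suppose that the hypotheses hold for all $e$ in a set $E$, and that $U$ is Lipschitz on $E$. Then the estimates remain true with each norm replaced by its supremum over $E$ plus the corresponding Lipschitz seminorm.
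\end{lemma}

\begin{proof}
The bound for $\Phi$ follows from Lemma \ref{l203}. We seek $\dot U$ in the form
\[\dot U=(Zx,\ Zy+Vy,\ Zz+w,\ \dot\alpha,\ \dot\mu),\]
where $Z,V$ are vector fields in $(s,t)$, acting as derivations. The field $Z$ changes the $1$-form $\Phi_1$, the density $\Phi_2$ and the tensor $M$ by their Lie derivatives.

Along $\Gamma=\Gamma_\alpha$ put
\[n(Z)=\det(Z,\Gamma')=Z^t\sin\theta_1-Z^s\sin\theta_2.\]
Then $n(\p_\sigma\Pi)=-2\sin\theta_1\sin\theta_2$. For any function $\chi$,
\[Z\chi=|\Gamma'|^{-2}\big(n(\nabla\chi)\,n(Z)+(Z\cdot\Gamma')\,(\chi\circ\Gamma)'\big).\]
Let $\lambda,\lambda^*$ be the values of $|\Gamma'|^{-2}n(\nabla\chi)$ for $\chi=\psi(x)$ and $\chi=\psi^*(y)$. By (A1), $|\lambda|,|\lambda^*|\gtrsim1$.

In the equation $\Phi'(U)\dot U=-\Phi$, drop all terms which are bilinear in $\Phi$ and $(Z,V,\dot\alpha)$. What remains is
\begin{align}
&\dv(JV)=\dot\mu J_0-\Phi_2,\qquad n(V)=\psi(x)/\lambda-\psi^*(y)/\lambda^*;\label{e403}\\
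&w_s-\omega_1w-M_{ts}V^t=-\Phi_1(\p_s),\qquad w_t-\omega_2w-M_{st}V^s=-\Phi_1(\p_t);\label{e404}\\
&(M_{st}+M_{ts})(\p_sZ^t,\p_tZ^s)=-\Phi_3-\mathcal L(V,w);\label{e405}\\
&n(Z)-2\dot\alpha\sin\theta_1\sin\theta_2=-\psi(x)/\lambda.\label{e406}
\end{align}
Here $\mathcal L$ is the first order operator giving the variation of $\Phi_3$ due to $(V,w)$.

Put $A=\p_s^{-1}(\dot\mu J_0-\Phi_2)$ and $JV=(A+\varphi_t,-\varphi_s)$. The first equation of \eqref{e403} holds, and
\[n(JV)\,d\theta=A\,dt+d\varphi\quad\text{on }\Gamma.\]
So the second equation prescribes $d\varphi$ on $\Gamma$. The coefficient of $\dot\mu$ in $\oint_\Gamma A\,dt$ is, up to sign, the integral of $J_0$ over the interior of $\Gamma$. Hence exactly one $\dot\mu$ makes the prescribed form exact. Let $h$ be its primitive of mean zero. Now \eqref{e404} is \eqref{e301} with
\[F=\big(-\Phi_1(\p_s),\ -\Phi_1(\p_t)+\kappa_2A\big),\]
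and Lemma \ref{l303} gives $w$ and $V$.

Solve \eqref{e405} by $\p_s^{-1}$ and $\p_t^{-1}$. We may still add a function of $s$ to $Z^s$ and a function of $t$ to $Z^t$. First add affine functions, so that \eqref{e406} holds at the four simple zeros $\theta=\pm\alpha,\ \pi\pm\alpha$ of $\sin\theta_1\sin\theta_2$. The remaining defect is $\tilde h\sin\theta_1\sin\theta_2$ with $\tilde h$ smooth. Solve \eqref{e209} for $\tilde h$ with odd $v_1,v_2$. Add $v_1(\theta_2)\sin\theta_2$ to $Z^t$ and $v_2(\theta_1)\sin\theta_1$ to $Z^s$. These are smooth functions of $t$ and of $s$, respectively. With $\dot\alpha=-c/2$, where $c$ is the constant in \eqref{e209}, equation \eqref{e406} holds.

Each step is linear in $\Phi$ and tame. This gives \eqref{e401}, and the same bound for $Z$ and $V$. The dropped terms are therefore $\lesssim\|\Phi\|_d^2$, and Taylor's formula gives \eqref{e402}.

All steps but \eqref{e209} and \eqref{e301} are explicit formulas, smooth in $(e,U)$. For those two, the difference of the solutions at $e$ and $e'$ solves the problem at $e$. Its data are the differences of the original data, plus the differences of the coefficients and of $\alpha$ acting on derivatives of the solution at $e'$. A second use of the estimates at fixed $e$ gives the Lipschitz bounds, with a larger $d$.
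\end{proof}

\begin{proof}[Proof of Theorem \ref{t201}]
All norms now include the Lipschitz seminorm in $e$. Formula \eqref{e302} contains no small divisors. It shows that $c(U)$ has norm $\lesssim1$ and that $|c(U)-c(\tilde U)|\lesssim\|U-\tilde U\|_d$ near $U^0$. Fix $k_0\lesssim1$ so that the Lipschitz constant of $e\mapsto c(U)$ is at most $c_0k_0^2$. Then fix $\delta$ as in Lemma \ref{l303}, and $d$ as in Lemma \ref{l401}. Set
\[q=4d+2,\qquad p=4q+14,\qquad m=3d+4d(p+q+1),\qquad N_{n+1}=N_n^{3/2}.\]
Let $N_0$ be a power of $1/\eps$ such that $N_0^{1/4}$ exceeds $1/\delta$, $1/\gamma$, and all implicit constants for norms of order at most $m$.

Start with $U_0=U^0$ and $E_{-1}=E_*$. Given $U_n$ on $E_{n-1}$, let $E_n$ be the compact subset on which $U_n$ satisfies \eqref{e208} and \eqref{e303} with $\gamma_n=(1+2^{-n})\gamma$ in place of $\gamma$. On $E_n$ define
\[W_n=\mathcal S_{N_n}\dot U_n,\qquad U_{n+1}=U_n+W_n.\]
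The two scalar components are not smoothed. We claim that
\begin{equation}\label{e407}
1+\|U_n\|_m\le N_n^q,\qquad\|\Phi(U_n)\|_0\le N_n^{-p},\qquad\|W_n\|_d\le N_n^{-3q}.
\end{equation}

The first two bounds hold for $n=0$ by (A1) and (A2). Assume them at step $n$, and the third at all earlier steps. Then $\|U_n-U^0\|_d\le\delta$. Write $N=N_n$. Since $\|\Phi(U_n)\|_{m-d}\le N^{q+1}$, interpolation gives $\|\Phi(U_n)\|_{2d}\le N^{1-p}$. By \eqref{e401},
\[\|\dot U_n\|_d\le N^{q+2-p},\qquad\|\dot U_n\|_{m-2d}\lesssim N^q.\]
Lemma \ref{l203} now gives
\[\|W_n\|_d\le N^{q+3-p},\qquad1+\|U_{n+1}\|_m\le N^{q+2d+1},\qquad\|W_n-\dot U_n\|_d\le N^{-2p}.\]
By \eqref{e402}, $\|\Phi(U_{n+1})\|_0\le N^{2q+7-2p}$. As $q+2d+1=3q/2$ and $2q+7-2p=-3p/2$, this proves \eqref{e407}.

For any $m'\ge2d$, the same estimates give
\[1+\|U_{n+1}\|_{m'}\le C(m',\eps,P)\,N_n^{2d}\big(1+\|U_n\|_{m'}\big).\]
The constant is eventually below $N_n$, so $\|U_n\|_{m'}=O(N_n^q)$ and $\|W_n\|_{m'}=O(N_n^{2q})$. Interpolating with \eqref{e407}, we get $\|W_n\|_j=O(N_n^{-q/2})$ for every $j$. Thus on $E=\bigcap E_n$ the sequence $U_n$ converges in $C^\infty$ to a solution $U$ of $\Phi(U)=0$, with $\|U-U^0\|_d\le\delta$.

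Next we estimate $|I\setminus E|$. Write $\alpha_n$ for the angle of $U_n$, and $c^{(n)}=c(U_n)$. The left side of \eqref{e303} is at least $|\sin(2k\alpha_n+\arctan(c^{(n)}/k))|$. For $k\ge k_0$, this phase has difference quotients at least $c_0k/2$ on $E_{n-1}$, and its range has diameter at most $Ck$. The same holds for the phase $2k\alpha_n$ and all $k\ge1$. So the conditions with index $k$ remove from $E_{n-1}$ a set of measure at most $C\gamma k^{-3/2}$.

For $n\ge1$ and $k\le N_{n-1}$ they remove nothing. Indeed, from step $n-1$ to step $n$ their left sides change by $\lesssim kN_{n-1}^{-3q}$, which is less than $(\gamma_{n-1}-\gamma_n)k^{-3/2}$. Therefore
\[|I\setminus E|\le C\gamma\Big(1+\sum_nN_n^{-1/2}\Big)\le\eps^\nu.\]

Finally let $e\in E$. On the convex region bounded by $\Gamma_\alpha$, the mappings $x,y$ are $C^1$ close, in the variable $\xi$, to the embeddings $x^0,y^0$. So they are embeddings. Since $\Phi_4=0$, their images are $\overline\Omega$ and $\overline{\Omega^*}$. Integrating $\Phi_2=0$ and using \eqref{e101}, we get $\mu=0$. Thus $T=y\circ x^{-1}$ and $u=z\circ x^{-1}$ solve \eqref{e201}. The stated bounds follow from $\|U-U^0\|_d\le\delta$ and from
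\[D^2u=P^0_y\,DT+O(\eta),\qquad\det P^0_y=-e\det Q_y.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t102}]
Reflect the target in the $y_1$ axis and take $P=P^0=(y_1,-ey_2)$. Then \eqref{e201} is \eqref{e102} for the original $(\Omega^*_e,g_e)$. Cover $[\eps,2\eps]$ by $O(1/\eps)$ intervals as in Theorem \ref{t201}, use that theorem with $\nu+1$, and sum over dyadic $\eps$. This proves (i).

For (ii), let $\eps$ be an auxiliary small number with $\eps^\nu<\vartheta$. Take
\[x^0=y^0=\xi,\qquad z^0=\tfrac12(\xi_1^2-e\xi_2^2),\qquad\alpha^0=\arctan\sqrt e,\qquad\mu^0=0,\]
and fix $\bar\alpha\in(\max_I\alpha^0,\pi/2)$. Choose the extensions of $f,g$ close to $1$, and $\psi,\psi^*$ close to $|\cdot|^2-1$. Their distance from these functions plays the role of $\eta$. Since $U^0$ is an exact solution for the unperturbed data, (A1) and (A2) hold with $a=1$. Property (A3) holds with $K=(2\max I)^{-1}$. So the preceding proof applies.
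\end{proof}

\subsection{Solution of reflector problem}
We describe the mirror by its tangent ellipsoids, as in \cite{KO,Liu}. The unknown function then lives on the target, and Theorem \ref{t201} is used with the two domains exchanged.

\begin{proof}[Proof of Theorem \ref{t101}]
Rescale space by $\tau=1/L$. The target consists of the points
\[Y(x)=(1+\tau x_2,\ -\tau x_1,\ \tau H),\]
where $H$ is a constant and $x$ ranges over a fixed uniformly convex domain. On the aperture use the coordinates $y=(w_1,|w|^2/2)$, with $w$ as in the theorem. The mapping $w\mapsto y$ is a triangular diffeomorphism on $w_2>0$, so the aperture is simple in $y$. Both densities are smooth and positive in these coordinates, and independent of $\tau$.

For $z\in\R$ put
\[\ell=1+e+\tau(x_2+ez),\qquad\rho=\frac{\ell^2-|Y|^2}{2(\ell-\langle X,Y\rangle)},\qquad Y_r=\frac{Y-X\rho}{\ell-\rho}.\]
For $\tau\ll e$, the point $X\rho$ lies on the ellipsoid
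\begin{equation}\label{e408}
\rho+|Y-X\rho|=\ell,
\end{equation}
and $Y_r$ is the unit vector from $X\rho$ to $Y$. When $z=u(x)$, the relation $d\ell=\langle Y_r,dY\rangle$ reads
\[Du=P^\tau(e,x,y,u):=e^{-1}\big(-Y_{r,2},\ Y_{r,1}-1\big).\]

At $\tau=0$ we have $\rho=e(1+e/2)/(1+e-X_1)$, which is independent of $x$ and $z$. Then
\[(Y_{r,2},Y_{r,3})=-e\big(w+O(e)\big),\qquad Y_{r,1}=1-e^2\big(\tfrac12|w|^2+O(e)\big),\]
with smooth remainders. So $P^0$ has the form \eqref{e202}. Fix $\nu=3$ and a small $\eps$. As $\tau\to0$, $P^\tau\to P^0$ smoothly on $I\times\mathcal V$. For every small $\tau$, Theorem \ref{t201} therefore gives solutions $(u_e,T_e)$ on a set $E$ of positive measure.

Each solution gives an energy preserving diffeomorphism $X\mapsto Y$, and a smooth positive function $\rho=\rho_e(X)$. Differentiating \eqref{e408} and using $d\ell=\langle Y_r,dY\rangle$, we find
\[\langle X-Y_r,\,d(X\rho)\rangle=0.\]
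Also $X\ne Y_r$, because $X_3>0>Y_{r,3}$. This is the law of reflection, so $T_\rho(X)=Y$.

To check hyperbolicity, consider
\[\Psi(x,X)=\rho(X)+|Y(x)-X\rho(X)|-\ell(x).\]
It vanishes with its gradient on the graph of the diffeomorphism $x\mapsto X$. Differentiating along the graph shows that its Hessians in $X$ and in $x$ are congruent there. The latter equals $-\tau eD^2u_e+O(\tau^2)$. By the bounds in Theorem \ref{t201}, it has negative determinant for small $\tau$.

Those bounds also show that
\[\rho_e(X_0)=\frac{e(1+e/2)}{1+e-(X_0)_1}+O(\tau)\]
in the Lipschitz norm on $E$. Hence $e\mapsto\rho_e(X_0)$ is bi-Lipschitz for small $\tau$, and its image has positive measure.
\end{proof}

\section{Obstruction to existence}

A saddle crosses each of its tangent planes at least four times along the boundary. We show that a concentrated source leaves no room for so many crossings.

\begin{proof}[Proof of Theorem \ref{t103}]
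Let $u$ be a solution with $u(0)=0$. By \eqref{e101} and the area formula, almost every point of $D$ has exactly one preimage under the local diffeomorphism $Du$. The points with two or more preimages form an open set, so $Du$ is a diffeomorphism of $D$, as observed in \cite[Proposition 2.1]{CAT}. Let $x(p)$ be its inverse, and $v(p)=p\cdot x(p)-u(x(p))$. Then $Dv=x(p)$.

The function $u$ extends to $\overline D$ with Lipschitz constant $1$. Put $\zeta=(\cos\theta,\sin\theta)$ and $h(\theta)=u(\zeta)$, so that $|h|\le1$ and $|h'|\le1$. Define
\[\Psi(\theta,p)=h(\theta)+v(p)-p\cdot\zeta.\]

We claim that $\Psi(\cdot,p)$ has at least four zeros for every $p\in D$. It is the boundary value of $\phi(x)=u(x)+v(p)-p\cdot x$. This function has no local extremum, and it vanishes at the nondegenerate saddle $x(p)$. So $\phi$ keeps its sign at some point of $\p D$ in the closure of each component of $\{\phi\ne0\}$. The four sectors at $x(p)$ belong to distinct components. Otherwise a Jordan curve through two opposite sectors would enclose a component of the other sign. Thus four arcs, disjoint except at $x(p)$, join the sectors to $\p D$. The signs of $\phi$ at their endpoints alternate, and the claim follows.

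Write $p=\varrho\zeta+\tau\zeta^\perp$, where $\zeta^\perp=\p_\theta\zeta$. Since
\[\p_\varrho\Psi=x(p)\cdot\zeta-1<0,\]
the set $\{\Psi=0\}$ is a locally Lipschitz graph $\varrho=\varrho(\theta,\tau)$. By implicit differentiation, the mapping $(\theta,\tau)\mapsto p$ on this graph has Jacobian
\[|\varrho_\theta-\tau-\varrho\varrho_\tau|=\frac{|h'(\theta)-\tau|}{1-x(p)\cdot\zeta}.\]

Let $A=Du(\{|x|\le r_0\})$. On $A$ we have $|v|\le2r_0$, so $|\varrho-h|\le2r_0$ at the corresponding points of the graph. Put $l=\big(1-(|h|-2r_0)_+^2\big)^{1/2}$. The claim and the area formula give
\[4\int_A|p|^2\,dp\le\frac1{1-r_0}\int_0^{2\pi}\!\!\int_{-l}^l\big((|h|+2r_0)^2+\tau^2\big)\,|h'-\tau|\,d\tau\,d\theta.\]
Since $|h'-\tau|+|h'+\tau|\le2$, the factor $|h'-\tau|$ may be replaced by $1$. As $r_0\to0$, the inner integral is then at most
\[\max_{0\le l\le1}\big(2l(1-l^2)+\tfrac23l^3\big)+o(1)=\tfrac{2\sqrt2}3+o(1),\]
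uniformly in $u$. On the other hand, $\int_A|p|^2\ge\frac\pi2-|D\setminus A|$. Hence
\[|D\setminus A|\ge\frac\pi2\Big(1-\frac{2\sqrt2}3\Big)-o(1)>\frac1{12}\]
for a small absolute constant $r_0$. It follows that
\[\int_{r_0<|x|<1}f=\int_{D\setminus A}g\ge\tfrac1{12}\inf g,\]
contrary to the hypothesis.
\end{proof}

\begin{remark}
For each $e>0$, Theorem \ref{t103} gives smooth uniformly convex data for which $e$ is not solvable: take for $\Omega^*$ the ellipse with $\Omega^*_e=D$. For fixed data, we do not know whether values of $e$ which are not solvable can accumulate at $0$. We also make no claim of uniqueness. When $\Omega=\Omega^*=D$ and $f=g=1$, every rotation of $\frac12(x_1^2-x_2^2)$ solves \eqref{e102}.
\end{remark}

\end{document}
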